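\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[A short proof of the upper tail transition]{A short proof of the upper tail
transition for triangles in random graphs with constant average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ count the triangles of $\cG(n,d/n)$, with $d>0$ fixed. Ganguly, Hiesmayr and
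Nam proved that $\P(N\ge k)$ changes its behavior when $k^{1/3}\log k$ crosses
$(3/\sqrt2)^{2/3}\log n$: below this point the event is caused by vertex-disjoint
triangles, and above it by an almost complete subgraph. We give a short elementary
proof of their tail estimates and of their structure theorem, including the critical
window. The proof treats all triangles that meet another triangle as a single object,
and controls this object by two union bounds and one inequality on degrees. It covers
every $k\le\binom n3$, and in the sub-critical regime it determines $\P(N\ge k)$ up to
a factor $1+o(1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

A sparse random graph can acquire unusually many triangles in two ways: they may be
scattered over the graph, or packed into a clique. This article concerns the theorem of
Ganguly, Hiesmayr and Nam \cite{GHN} that decides between the two. We give the setting
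and the statements first, and turn to the literature in Section \ref{sec:review}.

Fix $d>0$. Let $G_n=\cG(n,p)$ be the Erd\H{o}s--R\'enyi graph with $p=d/n$ on a vertex
set $V_n$ of size $n$, and let $N$ be its number of triangles. Put
\[
\lambda:=\frac{d^3}{6},\qquad
a:=\Big(\frac{3}{\sqrt2}\Big)^{2/3}=\frac{6^{2/3}}{2}.
\]
The limit law of $N$ is $\mathsf{Poi}(\lambda)$, the Poisson law with mean $\lambda$
\cite{Bol}. The questions are how far into the tail this approximation reaches, and what
$G_n$ looks like when $N$ is large.

\subsection{Main results}
Let $k=k_n$ be any sequence of integers with $1\le k\le\binom n3$. We call $k$
\emph{sub-critical}, respectively \emph{super-critical}, if for some constant $\delta>0$
and all large $n$,
\[
k^{1/3}\log k<(a-\delta)\log n,\qquad\text{respectively}\qquad
k^{1/3}\log k>(a+\delta)\log n .
\]

\begin{theorem}\label{thm:tail}
As $n\to\infty$, the following hold.

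1. If $k$ is sub-critical, then
\begin{equation}\label{eq:sub}
\big(e^{-\lambda}-o(1)\big)\frac{\lambda^k}{k!}\le \P(N\ge k)\le
\big(1+o(1)\big)\frac{\lambda^k}{k!}.
\end{equation}
In particular, $e^{-k\log k-ck}\le\P(N\ge k)\le e^{-k\log k+ck}$ for large $n$, where
$c=\lambda+|\log\lambda|+2$.

2. If $k$ is super-critical, then
\begin{equation}\label{eq:super}
\P(N\ge k)=n^{-(a+o(1))k^{2/3}}.
\end{equation}
\end{theorem}

For a graph $H$, write $\Delta(H)$ for its number of triangles, and $\Delta_H(W)$ for
the number of those lying inside a vertex set $W$. When $H=G_n$ we drop the subscript,
and we write $E(W)$ for the set of edges of $G_n$ inside $W$.

\begin{theorem}[Structure theorem]\label{thm:structure}
Fix $0<\e<1$ and consider the events
\begin{align*}
\cD_\e&:=\{G_n\text{ contains at least }(1-\e)k\text{ vertex-disjoint triangles}\},\\
\cC_\e&:=\{\text{some }U\subseteq V_n\text{ has }|U|\le(1+\e)(6k)^{1/3}
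\text{ and }\Delta(U)\ge(1-\e)k\}.
\end{align*}
For every sequence $k$,
\begin{equation}\label{eq:either}
\P(\cD_\e\cup\cC_\e\mid N\ge k)\to1 .
\end{equation}
If $k$ is super-critical, then $\P(\cC_\e\mid N\ge k)\to1$. If $k$ is sub-critical, then
$\P(\cD_\e\mid N\ge k)\to1$, and in fact
\begin{equation}\label{eq:alldisjoint}
\P(\text{all triangles of $G_n$ are pairwise vertex-disjoint}\mid N\ge k)\to1 .
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{GHN}. Our main contribution is
the proof, but it also gives a little more. The hypothesis $k\le n^{1/10-\mu}$ of
\cite{GHN} is not needed, and \eqref{eq:sub} and \eqref{eq:alldisjoint} sharpen the
sub-critical conclusions. Remark \ref{rem:ratio} removes the constant factor left open
in \eqref{eq:sub}.
\end{remark}

\subsection{Previous work}\label{sec:review}
Most work on the upper tail of $N$ assumes $np\to\infty$ and studies the logarithm of
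$\P(N\ge(1+\delta)\E N)$. Chatterjee \cite{Cha} and DeMarco and Kahn \cite{DK} found its
order of magnitude. The leading constant was approached through variational problems
\cite{CV,CD,LZ}, and Harel, Mousset and Samotij \cite{HMS} obtained it for essentially
all $1/n\ll p\ll1$ by a method of high moments and ``cores''.

For $p=d/n$, Chakraborty, van der Hofstad and den Hollander \cite{CHH} adapted the
method of \cite{HMS} to prove \eqref{eq:super}, and the presence of a near-clique, when
$k\gg(\log n)^3$. The transition lies below this range and was found in \cite{GHN},
which is the work closest to ours. Basu Roy Chowdhury \cite{BRC} combined the two
approaches to treat all connected regular graphs, up to constant factors in the
exponent. Mui and \'Slusarczyk \cite{MS} studied cycles by means of cores.

The proof in \cite{GHN} splits the union of the triangles into connected components. It
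bounds the probability of each component through a sharp inequality between triangles
and edges outside a spanning tree. The components are then reassembled with the van den
Berg--Kesten inequality, a sum over integer partitions, and an optimization that rests
on the first three derivatives of an implicitly defined function. The near-clique comes
from a spectral stability theorem. None of these steps is needed here, and neither are
cores.

We do keep four ideas from \cite{GHN}: isolated triangles should be counted separately;
overlapping triangles have proportionally more edges than vertices; vertices of low
degree should be discarded before the final union bound; and concavity rules out
mixtures of the two mechanisms. The local count behind Lemma \ref{lem:degree} comes from
Keevash's proof of the Lov\'asz form of the Kruskal--Katona theorem and of its stability
\cite{Kee}.

\subsection{Idea of proof}
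The only decomposition we use is the following one.

\begin{definition}\label{def:XY}
A triangle of a graph is \emph{isolated} if it shares no vertex with another triangle,
and \emph{overlapping} otherwise. Let $X$ and $Y$ be the numbers of isolated and of
overlapping triangles of $G_n$, so that $N=X+Y$. Let $F$ be the union of the overlapping
triangles of $G_n$.
\end{definition}

On the logarithmic scale, the costs of $k$ disjoint triangles, of a clique with $k$
triangles, and of the cheaper of the two are
\begin{equation}\label{eq:AB}
A:=k\log k,\qquad B:=ak^{2/3}\log n,\qquad R:=\min(A,B).
\end{equation}
The main task is to show that $y$ overlapping triangles cost as much as a clique with
$y$ triangles, however many components they form. The graph $F$ has at least $6/5$ edges
per vertex, so a crude union bound limits its number of edges to $y^{2/3}$ times a power
of $\log y$. All but $o(y)$ of its triangles then lie in the set $W$ of its high-degree
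vertices, whose size is at most $y^{1/3}$ times a power of $\log y$. There are so few
sets of this size that each edge inside $W$ costs a full factor $n^{-1+o(1)}$. Since $y$
triangles need $ay^{2/3}$ edges, this gives
\[
\P(Y\ge y)\le n^{-(a-o(1))y^{2/3}} .
\]
The sharp constant is read off from the single set $W$. This is why the estimate for $F$
can be wasteful, and why its components play no role.

It follows that having $sk$ overlapping and $(1-s)k$ isolated triangles costs, to first
order, at least
\[
(1-s)A+s^{2/3}B\ge(1-s+s^{2/3})R .
\]
This exceeds $R$ for $0<s<1$, so only $s\approx0$ and $s\approx1$ matter. In the second
case $W$ has almost no edges to spare. The inequality that produced $W$, applied once
more, finds the near-clique inside it.

\subsection{Organization of paper}
Section \ref{sec:lower} contains the lower bounds and Section \ref{sec:graph} two
deterministic lemmas. Overlapping triangles are studied in Section \ref{sec:rare}. The
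two theorems are deduced in Sections \ref{sec:tail} and \ref{sec:structure}.

The proofs of the theorems use two standard inequalities. \emph{Harris's inequality}
\cite{Har} says that decreasing events $\mathcal A_1,\dots,\mathcal A_m$ of finitely
many independent edges satisfy $\P(\bigcap_i\mathcal A_i)\ge\prod_i\P(\mathcal A_i)$.
The \emph{Chernoff bound} \cite[Theorem 2.1]{JLR} gives $\P(Z\ge m)\le(e\,\E Z/m)^m$ for
a binomial variable $Z$ and any real $m>0$.

\section{Lower bound}\label{sec:lower}

We begin with disjoint triangles. Following a standard device, we prescribe the entire
set of triangles of $G_n$, so that different choices give mutually exclusive events.

\begin{lemma}\label{lem:poisson}
If $k=o(\sqrt n)$, then $\P(N=k)\ge(e^{-\lambda}-o(1))\lambda^k/k!$.
\end{lemma}

\begin{proof}
Fix $k$ disjoint triples of vertices and condition on the presence of their $3k$ edges.
Every other triple contains at most one of these edges, and at most $3kn$ triples
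contain one. By Harris's inequality, the conditional probability that no other triple is
a triangle is at least
\[
(1-p^3)^{\binom n3}(1-p^2)^{3kn}=e^{-\lambda}-o(1).
\]
Summing over the choices of the $k$ triples, and using $k^2=o(n)$,
\[
\P(N=k)\ge\frac{n(n-1)\cdots(n-3k+1)}{6^k\,k!}\,p^{3k}\big(e^{-\lambda}-o(1)\big)
=\big(e^{-\lambda}-o(1)\big)\frac{\lambda^k}{k!}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
If $k\to\infty$, then $\P(N\ge k)\ge e^{-(1+o(1))R}$, with $R$ as in \eqref{eq:AB}.
\end{proposition}

\begin{proof}
Let $q$ be the least integer with $\binom q3\ge k$. Then $q\le n$ and
$q\le(6k)^{1/3}+3$. A given set of $q$ vertices is a clique with probability
$p^{\binom q2}\ge e^{-(1+o(1))B}$, which settles the case $B\le A$. If $A<B$, then
$k=O(\log^3n)$, and Lemma \ref{lem:poisson} gives $\P(N\ge k)\ge e^{-(1+o(1))A}$.
\end{proof}

\section{Graph theoretic results}\label{sec:graph}

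A \emph{double triangle} is the union of two distinct triangles that share a vertex. It
has either five vertices and six edges, or four vertices and five edges. Note that $F$
is a union of double triangles. The first lemma is an instance of the usual count for
unions of balanced graphs.

\begin{lemma}\label{lem:double}
If $H$ is a union of double triangles, then $|V(H)|\le\frac56|E(H)|$.
\end{lemma}

\begin{proof}
Add the double triangles one at a time. Suppose that the next one, $J$, brings a set $I$
of $i\ge1$ new vertices. Every edge of $J$ that meets $I$ is new. If $I=V(J)$, there are
$i+1$ such edges. Otherwise some edge of $J$ has exactly one end in $I$, and since all
degrees in $J$ are at least $2$, there are again more than $i$ such edges. As $i\le5$,
the step adds at least $i+1\ge6i/5$ edges.
\end{proof}

The second lemma is used in three ways. It contains the Kruskal--Katona bound for
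triangles; for large $t$ it confines most triangles to a small set; and for small $t$ it
shows that a nearly extremal graph contains a near-clique.

\begin{lemma}\label{lem:degree}
Let $r,t>0$ and let $H$ be a graph with at most $r^2/2$ edges. Then some
$U\subseteq V(H)$ satisfies
\[
|U|\le(1+t)r\qquad\text{and}\qquad
\Delta(H)-\Delta_H(U)\le\frac3t\Big(\frac{r^3}{6}-\Delta(H)\Big).
\]
In particular, $\Delta(H)\le r^3/6$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of degree at least $r/(1+t)$. The degrees sum to at most
$r^2$, so $|U|\le(1+t)r$. The number $\Delta_v$ of triangles containing a vertex $v$ is
the number of edges among its neighbors, so it is at most $\deg(v)^2/2$ and at most
$r^2/2$. Hence
\[
\Delta_v\le\frac{r\deg(v)}2\quad\text{for all }v,\qquad\qquad
(1+t)\Delta_v\le\frac{r\deg(v)}2\quad\text{for }v\notin U .
\]
Summing over $v$ gives $3\Delta(H)+t\sum_{v\notin U}\Delta_v\le r^3/2$. Both assertions
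follow, because $0\le\Delta(H)-\Delta_H(U)\le\sum_{v\notin U}\Delta_v$.
\end{proof}

\section{Rarity of overlapping triangles}\label{sec:rare}

In this section $r\le n$ is a large real number, to be thought of as the size of a
clique, and $L:=\log r$. Asymptotic statements refer to $r\to\infty$ and are uniform in
$n\ge r$. By the Chernoff bound, for every fixed set $S$ of at most $v$ vertices and
every $m>0$,
\begin{equation}\label{eq:chernoff}
\P\big(|E(S)|\ge m\big)\le\Big(\frac{2dv^2}{mn}\Big)^m .
\end{equation}
The first union bound is a rough estimate for the size of $F$.

\begin{lemma}\label{lem:rough}
For large $r$, we have $\P\big(|E(F)|\ge(rL)^2/2\big)\le n^{-r^2}$.
\end{lemma}

\begin{proof}
Suppose first that $(rL)^2/2\ge2edn$. Then $\log n\le3L\le L^2/2$ for large $r$, and
\eqref{eq:chernoff} with $S=V_n$ bounds the probability by $e^{-(rL)^2/2}\le n^{-r^2}$.

Otherwise put $m:=21r^2L$ and $v:=6m/7$. Then $m=O(n/L)=o(n)$, and $m\le(rL)^2/2$ for
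large $r$. If $|E(F)|\ge m$, collect double triangles of $F$ until their union first has
at least $m$ edges. This union has fewer than $m+6$ edges, so by Lemma \ref{lem:double}
it has at most $5m/6+5\le v$ vertices. There are at most $(en/v)^v$ sets of at most $v$
vertices. Therefore, with $C:=(2ed)^7$, \eqref{eq:chernoff} and $v\le m$ give
\[
\P\big(|E(F)|\ge m\big)\le\Big(\frac{en}{v}\Big)^v\Big(\frac{2dv}{n}\Big)^m
\le\Big(\frac{Cm}{n}\Big)^{m/7}=\exp\Big(-r^2\cdot3L\log\frac{n}{Cm}\Big).
\]
For large $r$ we have $3L\ge\log(Cm)$, and both $\log(Cm)$ and $\log\frac n{Cm}$ are at
least $2$. The product of these two numbers is then at least their sum, which is
$\log n$.
\end{proof}

The second union bound gives the key estimate.

\begin{proposition}\label{prop:key}
Fix $0<\rho\le\sqrt2$. Outside an event of probability at most
$n^{-(\rho^2-o(1))r^2/2}$, there is a set $W\subseteq V_n$ with
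\begin{equation}\label{eq:W}
|E(W)|\le\frac{(\rho r)^2}{2}\qquad\text{and}\qquad\Delta(W)\ge Y-\frac{r^3}{L}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rough} we may assume $|E(F)|\le(rL)^2/2$. Apply Lemma \ref{lem:degree}
to $F$, with $rL$ in place of $r$ and $t=L^4$. This yields a set $W$ of at most
$w:=2rL^5$ vertices with
\[
\Delta(W)\ge\Delta(F)-\frac{3}{L^4}\cdot\frac{(rL)^3}{6}\ge Y-\frac{r^3}{L}.
\]
There are at most $n^w$ nonempty sets of at most $w$ vertices. By \eqref{eq:chernoff},
the probability that one of them spans more than $(\rho r)^2/2$ edges is at most
\[
n^{w}\Big(\frac{16dL^{10}}{\rho^2n}\Big)^{(\rho r)^2/2}=n^{-(\rho^2-o(1))r^2/2},
\]
since $w=o(r^2)$ and $L\le\log n$.
\end{proof}

\begin{corollary}\label{cor:Y}
For every $\eta>0$ there is $y_0=y_0(\eta,d)$ such that
\[
\P(Y\ge y)\le n^{-(a-\eta)y^{2/3}}\qquad\text{whenever }y_0\le y\le\tbinom n3 .
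\]
\end{corollary}

\begin{proof}
Take $r=(6y)^{1/3}\le n$, so that $r^2/2=ay^{2/3}$, and fix $\rho\in(0,1)$ with
$\rho^2a>a-\eta$. If $W$ satisfies \eqref{eq:W}, then $\Delta(W)\le\rho^3y$ by Lemma
\ref{lem:degree}, and so $Y\le\rho^3y+6y/L<y$ once $y$ is large. Thus $\{Y\ge y\}$ is
contained in the exceptional event of Proposition \ref{prop:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:tail} via isolated and overlapping triangles}
\label{sec:tail}

We first show that the costs of the two kinds of triangles add up.

\begin{lemma}\label{lem:product}
For all integers $j,y\ge0$,
\[
\P(X\ge j,\ Y\ge y)\le\frac{\lambda^j}{j!}\,\P(Y\ge y).
\]
\end{lemma}

\begin{proof}
Deleting the vertices of an isolated triangle destroys no other triangle. So on the
event in question there are $j$ disjoint triples that are triangles, and whose deletion
leaves a graph with at least $y$ overlapping triangles. For fixed triples these two
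requirements involve disjoint sets of edges. The first has probability $p^{3j}$, and the
second implies $Y\ge y$. There are at most $\binom n3^j/j!$ choices of the triples, and
$\binom n3p^3\le\lambda$.
\end{proof}

Next we rule out mixtures, with no assumption on the regime. Note that if $k\to\infty$
and $\eta>0$ is fixed, then uniformly in $j\ge\eta k$,
\begin{equation}\label{eq:factorial}
\frac{\lambda^j}{j!}\le\Big(\frac{e\lambda}{\eta k}\Big)^j=e^{-(1-o(1))(j/k)A}.
\end{equation}

\begin{lemma}\label{lem:mixture}
If $k\to\infty$ and $0<\eta<1/2$ is fixed, then
$\P\big(\eta k\le Y\le(1-\eta)k\mid N\ge k\big)\to0$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ be the minimum of $s^{2/3}-s$ on $[\eta,1-\eta]$. By Lemma
\ref{lem:product}, \eqref{eq:factorial} and Corollary \ref{cor:Y}, uniformly over
integers $y=sk$ with $s$ in this interval,
\[
\P(N\ge k,\ Y=y)\le\P(X\ge k-y,\ Y\ge y)
\le e^{-(1-o(1))((1-s)A+s^{2/3}B)}\le e^{-(1+\gamma-o(1))R}.
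\]
Sum over the at most $k=e^{o(R)}$ values of $y$ and compare with Proposition
\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
\textbf{Case 1.} $k^{1/3}\log k<(a-\delta)\log n$.

Here $k^{1/3}=o(\log n)$, so Lemma \ref{lem:poisson} gives the lower bound in
\eqref{eq:sub}. If $N\ge k$ and $y=\min(Y,k)$, then $X\ge k-y$ and $Y\ge y$. Hence Lemma
\ref{lem:product} and $k!/(k-y)!\le k^y$ give
\begin{equation}\label{eq:sum}
\P(N\ge k,\ Y\ge1)\le\frac{\lambda^k}{k!}\sum_{y=1}^k\Big(\frac k\lambda\Big)^y
\P(Y\ge y).
\end{equation}
Uniformly in $1\le y\le k$,
\[
y\log(k/\lambda)\le y^{2/3}k^{1/3}\big(\log k+|\log\lambda|\big)
\le\big(a-\delta+o(1)\big)y^{2/3}\log n .
\]
So by Corollary \ref{cor:Y} with $\eta=\delta/3$, each summand with $y\ge y_0$ is at
most $n^{-\delta/2}$ for large $n$. Each summand with $y<y_0$ is $O(k^{y_0}/n)$, because
a union bound over double triangles gives $\P(Y\ge1)\le n^5p^6+n^4p^5=O(1/n)$. Since
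$k=o(\log^3n)$, the sum in \eqref{eq:sum} tends to $0$. That is,
\begin{equation}\label{eq:Yzero}
\P(N\ge k,\ Y\ge1)=o\big(\lambda^k/k!\big).
\end{equation}
Also $\P(N\ge k,\ Y=0)\le\P(X\ge k)\le\lambda^k/k!$ by Lemma \ref{lem:product}. This
proves \eqref{eq:sub}. The bounds involving $c$ follow from $(k/e)^k\le k!\le k^k$.

\medskip\noindent
\textbf{Case 2.} $k^{1/3}\log k>(a+\delta)\log n$.

Now $k\to\infty$ and $A\ge(1+\delta/a)B$. Proposition \ref{prop:lower} gives
$\P(N\ge k)\ge e^{-(1+o(1))B}$, which is the lower bound in \eqref{eq:super}. Fix
$0<\eta<1/2$ so small that $(1-\eta)(1+\delta/a)>1$. By Lemma \ref{lem:product} and
\eqref{eq:factorial},
\[
\P(N\ge k,\ Y<\eta k)\le\P\big(X\ge(1-\eta)k\big)\le e^{-(1-\eta-o(1))A}
=o\big(\P(N\ge k)\big).
\]
Together with Lemma \ref{lem:mixture}, this shows that
\begin{equation}\label{eq:Ylarge}
\P\big(Y>(1-\eta)k\mid N\ge k\big)\to1 .
\end{equation}
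Therefore, by Corollary \ref{cor:Y},
\[
\P(N\ge k)\le(1+o(1))\,\P\big(Y\ge(1-\eta)k\big)\le e^{-((1-\eta)^{2/3}-o(1))B}.
\]
Since $\eta$ can be taken arbitrarily small, \eqref{eq:super} follows.
\end{proof}

\begin{remark}\label{rem:ratio}
For sub-critical $k$ one even has
$\P(N\ge k)=(1+o(1))\,\P(\mathsf{Poi}(\lambda)\ge k)$. For bounded $k$ this is the
Poisson limit theorem \cite{Bol}, so let $k\to\infty$. By \eqref{eq:Yzero} and
$\P(X\ge k+1)\le\lambda^{k+1}/(k+1)!$, we have
$\P(N\ge k)=\P(X=k,\ Y=0)+o(\lambda^k/k!)$. The union bound of Lemma \ref{lem:product}
gives
\[
\P(X=k,\ Y=0)\le\frac{\lambda^k}{k!}\,\P\big(\cG(n-3k,p)\text{ has no triangle}\big),
\]
and the last probability tends to $e^{-\lambda}$ by the Poisson limit theorem, as
$(n-3k)p\to d$. With Lemma \ref{lem:poisson}, this shows that $\P(N\ge k)$ is asymptotic
to $e^{-\lambda}\lambda^k/k!$, as is the Poisson tail.
\end{remark}

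\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

One ingredient is still missing: when nearly $k$ triangles overlap, most of them lie in
a near-clique.

\begin{proposition}\label{prop:clique}
Let $k\to\infty$, and fix $0<\e<1$ and $0<\eta\le\e^2/20$. Then
\[
\P\big(\{Y>(1-\eta)k\}\cap\cC_\e^c\mid N\ge k\big)\to0 .
\]
\end{proposition}

We deduce the theorem before proving the proposition.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If $k$ is sub-critical, then \eqref{eq:Yzero} and \eqref{eq:sub} give
$\P(Y=0\mid N\ge k)\to1$. This is \eqref{eq:alldisjoint}, and it implies
$\P(\cD_\e\mid N\ge k)\to1$. If $k$ is super-critical, then \eqref{eq:Ylarge} and
Proposition \ref{prop:clique}, with $\eta$ small enough for both, give
$\P(\cC_\e\mid N\ge k)\to1$.

To prove \eqref{eq:either} we may pass to subsequences, and so assume that $k$ is
constant or tends to infinity. A constant sequence is sub-critical. If $k\to\infty$, put
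$\eta=\e^2/20$ and condition on $N\ge k$. By Lemma \ref{lem:mixture} and Proposition
\ref{prop:clique}, with probability tending to $1$ either $\cC_\e$ holds or $Y<\eta k$.
In the latter case $X\ge(1-\e)k$, so $\cD_\e$ holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clique}]
Apply Proposition \ref{prop:key} with $r=(6k)^{1/3}$ and $\rho=(1+\eta)^{1/3}$. Its
exceptional event has probability at most $e^{-(\rho^2-o(1))B}$. Since $\rho>1$ and
$R\le B$, this is $o(\P(N\ge k))$ by Proposition \ref{prop:lower}. It is therefore
enough to show, for large $n$, that $\cC_\e$ holds whenever $Y>(1-\eta)k$ and some set
$W$ satisfies \eqref{eq:W}.

For such a set, $\Delta(W)\ge(1-\eta)k-6k/\log r\ge(1-2\eta)k$, whereas
$(\rho r)^3/6=(1+\eta)k$. Apply Lemma \ref{lem:degree} to the subgraph of $G_n$ induced
on $W$, with $\rho r$ in place of $r$ and $t=\e/2$. We obtain $U\subseteq W$ with
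\[
|U|\le\Big(1+\frac\e2\Big)(1+\eta)^{1/3}r\le(1+\e)(6k)^{1/3}
\]
and
\[
\Delta(U)\ge(1-2\eta)k-\frac6\e\cdot3\eta k\ge\Big(1-\frac{20\eta}{\e}\Big)k\ge(1-\e)k .
\]
Thus $\cC_\e$ holds.
\end{proof}

\end{document}
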